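\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\bC}{\mathbb C}
\newcommand{\bT}{\mathbb T}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\fU}{\mathfrak U}
\newcommand{\fV}{\mathfrak V}
\newcommand{\var}{\varepsilon}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\begin{document}
\parskip=6pt
\title{\bf Holomorphic Cochains on Banach Manifolds without the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L\to X$ be a holomorphic Banach bundle and $\{U_a\colon a\in A\}$ an open cover of $X$ whose index set is a complex manifold. Lempert showed that cochains holomorphic in the indices compute the cohomology of $L$, topology included, if $\{(a,x)\colon x\in U_a\}$ is open and embeds as a direct submanifold of a pseudoconvex set in a Banach space with a Schauder basis. We prove this for a strictly larger class of Banach spaces. The class contains all separable UMD spaces, in particular all closed subspaces of $L^p[0,1]$, $1<p<\infty$, whether or not they have the approximation property. As an application we solve the Levi problem in these spaces.
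\end{abstract}

\section{Introduction}

Let $L\to X$ be a holomorphic Banach bundle over a complex Banach manifold, and $\fU=\{U_a\colon a\in A\}$ an open cover of $X$. Suppose that $A$ is also a complex manifold and that
$$
S=\{(a,x)\in A\times X\colon x\in U_a\}
$$
is open. The \v Cech complex $C^\bullet(\fU,L)$ then has a subcomplex $C^\bullet_\hol(\fU,L)$, formed by the cochains $f_{a_0\ldots a_q}(x)$ that are holomorphic in all variables. Cochains that respect a structure on the index set go back to Gindikin and his collaborators, see \cite{EGW,BEG}. In \cite[Theorems 1.1 and 3.1]{L4} Lempert proves that the two complexes have the same cohomology if the components of $S$ embed as direct submanifolds of pseudoconvex sets in Banach spaces with a Schauder basis. This forces $X$ to be modeled on spaces with the bounded approximation property. We show that much of this restriction can be removed. The following is a special case of our main result, Theorem 3.1.

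\begin{thm}
Suppose that each component of $S$ is biholomorphic to a direct submanifold of a pseudoconvex open set in a space $E_1\oplus E_2$, where $E_1$ has a Schauder basis and $E_2$ is any separable UMD space. Then the inclusion $C^\bullet_\hol(\fU,L)\subset C^\bullet(\fU,L)$ induces topological isomorphisms in cohomology.
\end{thm}

Lempert's theorem is the case $E_2=0$. For an example beyond it, let $E$ be a closed subspace of $\ell^p$, $1<p<\infty$. Cover its projective space by $U_a=\{[x]\colon a(x)\ne0\}$, $a\in E^*\setminus\{0\}$. Here $S$ is the hypersurface $a(x)=1$ in $E^*\oplus E$, so Theorem 1.1 applies. When $p\neq2$, one can choose $E$ without the approximation property \cite{Sz}.

The basis enters \cite{L4} through the vanishing and openness theorems of \cite{L2,LP,P2,L3}. Their proofs, like the known solutions of the Levi problem \cite{GK,N}, reduce matters to finite dimensions by means of uniformly bounded operators of finite rank. Our main task is to prove such theorems when these operators do not exist. In place of the projection of a point $x$ on a finite dimensional subspace $F$ we use an analytic functional $\mu_x$, holomorphic in $x$. Its norm may grow with $F$, but it is carried within a distance $\kappa\dist(x,F)$ of $x$, with $\kappa$ independent of $F$, and this turns out to suffice.

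The statement one would like best is Theorem 1.1 with $E_2$ an arbitrary separable space. We have neither proved nor disproved it. We do show that separability is needed, and that a separable counterexample would imply that the disc algebra lacks the uniform approximation property. Whether it has this property is an old question which, as far as we know, is open.

Section 2 introduces our class of spaces and states the vanishing theorem. In Sections 3 and 4 the main result is formulated and derived from it. The vanishing theorem is proved in Sections 5--8, and Section 9 applies it to the Levi problem.

\section{Complex Banach manifolds}

Our terminology is that of \cite[Section 2]{L4}. Manifolds are Hausdorff and modeled on complex Banach spaces. Banach bundles are holomorphic and locally trivial. A direct submanifold is a closed subset that in suitable charts becomes an open piece of a complemented subspace. An open set in a Banach space is pseudoconvex if its finite dimensional slices are; equivalently, if minus the logarithm of the distance to its complement is plurisubharmonic (psh). This property is biholomorphically invariant, see \cite[\S37]{M1}.

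We write $B(x,r)$ for open balls, $B=B(0,1)$, $\cO^Z(V)$ for the holomorphic maps from $V$ to a Banach space $Z$, and $\|f\|_V=\sup_V\|f\|$. The unit circle $\bT$ carries normalized arc length. Let $L^2(E)=L^2(\bT,E)$, and let $L^2_+(E)$ consist of the functions whose negative Fourier coefficients vanish.

\begin{defn}
A separable Banach space $E$ is admissible if there is a $\beta\ge1$ with the following property. For every finite dimensional subspace $F$ there are a finite dimensional subspace $G\supset F$ and a closed subspace $N$ of finite codimension, $N\cap F=0$, such that
\begin{equation}
\dist\big(y,L^2_+(G)\big)\le\beta\dist\big(\bar y,L^2_+(E/N)\big),\qquad y\in L^2(F).\tag{2.1}
\end{equation}
Here the bar denotes image in $E/N$.
\end{defn}

Admissibility is unaffected by passing to an equivalent norm. Recall that $E$ is a UMD space precisely when the Riesz projection $P_+\colon L^2(E)\to L^2_+(E)$ is bounded. Examples are $L^p$, $1<p<\infty$, and the class is stable under passing to closed subspaces, quotients and duals, see \cite{HNVW}.

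\begin{prop}
Separable spaces with the bounded approximation property, for example those with a Schauder basis, are admissible. So are separable UMD spaces, and direct sums of two admissible spaces.
\end{prop}

\begin{proof}
In the first case there is a finite rank operator $T$ on $E$, equal to the identity on $F$, whose norm is bounded independently of $F$. Take $G=TE$ and $N=\Ker T$.

In the UMD case take $G=F$, and $N$ such that $\|v\|\le2\|\bar v\|$ for $v\in F$. The norm of $1-P_+$ on $L^2(E/N)$ is at most its norm on $L^2(E)$, and for $x\in L^2_+(E/N)$
$$
\|y-P_+y\|\le2\|(1-P_+)(\bar y-x)\|\le 2\|1-P_+\|\,\|\bar y-x\|.
$$

For a direct sum, enlarge $F$ to a sum $F_1\oplus F_2$ and use $G_1\oplus G_2$, $N_1\oplus N_2$.
\end{proof}

In this paper a manifold is called \emph{Stein} if each of its components is biholomorphic to a direct submanifold of a pseudoconvex open set in an admissible space. Finite products and direct submanifolds of Stein manifolds are Stein. Hence so is the intersection of two Stein open subsets of a manifold.

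Let $L\to M$ be a Banach bundle. If $M$ is connected, $\Gamma(M,L)$ carries the $\tau_\delta$ topology: a seminorm is continuous when it is bounded on every locally bounded family of sections. In general we take the product topology over the components. This is the topology of \cite{L4}. (For disconnected $M$ the agreement is the Mackey--Ulam theorem, which applies unless the number of components reaches a measurable cardinal.) Bundle homomorphisms and pull back by holomorphic maps induce continuous operators.

If $\fV=\{V_i\colon i\in I\}$ is an open cover of $M$ and $a\in I^{q+1}$ is a simplex, let $V_a$ be the corresponding intersection, with $V_\emptyset=M$. The spaces $C^q(\fV,L)=\prod_a\Gamma(V_a,L)$, $q\ge-1$, have the product topology. Cocycles $Z^q$ and cohomology groups have the subspace and quotient topologies.

\begin{thm}
Let $L\to M$ be a Banach bundle over a Stein manifold.

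(a) Each component of $M$ is a holomorphic retract of a pseudoconvex open set in an admissible space, and over it $L$ is a direct summand of a trivial bundle.

(b) $H^q(M,L)=0$ for $q\ge1$.

(c) If $\fV$ is a cover of $M$ by Stein open sets, then $\delta\colon C^q(\fV,L)\to Z^{q+1}(\fV,L)$ is surjective and open for $q\ge-1$.
\end{thm}

For ambient spaces with a Schauder basis this is known from \cite{LP,P2,L3}. Our proof starts from the finite dimensional theory of Bungart and Leiterer \cite{Bu,Le}, in the following form. By a \emph{sublevel set} we mean a set $\{\psi<0\}$ with $\psi$ continuous and psh.

\begin{thm}
Let $Y\subset\bC^k$ be pseudoconvex and $\Lambda\to Y$ a Banach bundle. Then $H^q(Y,\Lambda)=0$ for $q\geq1$. Holomorphic sections over a sublevel set of $Y$ can be approximated, uniformly on its compact subsets, by holomorphic sections over $Y$.
\end{thm}

\section{Holomorphic cochains}

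Let $L\to X$, $\fU$ and the open set $S\subset A\times X$ be as in the Introduction. Put
$$
S^{[p+1]}=\{(a_0,\ldots,a_p,x)\colon x\in U_{a_0}\cap\ldots\cap U_{a_p}\},
$$
with projection $\pi_p$ to $X$. Then $C^p_\hol(\fU,L)=\Gamma(S^{[p+1]},\pi_p^*L)$. This identification defines the finer topology on $C_\hol^p(\fU,L)$. The coarser topology is the one induced from $C^p(\fU,L)$.

\begin{thm}
If $S$ is Stein in the sense of Section 2, then for all $n\ge0$ inclusion induces a topological isomorphism
$$
H^n(C^\bullet_\hol(\fU,L))\to H^n(\fU,L),
$$
with either topology on holomorphic cochains. This also holds for alternating cochains. As vector spaces, both groups are isomorphic to $H^n(X,L)$.
\end{thm}

Before the proof we discuss what happens if the ambient space is not assumed admissible. First, the theorem fails in nonseparable spaces. The reason, dependence on countably many variables, is the one behind Josefson's counterexample \cite{J} to the Levi problem.

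\begin{ex}
Let $A=X=c_0(I)$ with $I$ uncountable, $U_a=B(a,1/2)$, and $L=X\times\bC$. Then $S$ is convex. Any holomorphic $1$-cocycle $f$ is the coboundary of $g_a(x)=f_{xa}(x)$.

On the other hand, the finite sums $m_a(x)=\sum_{|a_i|\ge1/2}(x_i-1)^{-1}$ define a cocycle $m_b-m_a$ in $C^1(\fU,L)$. If it were a coboundary, there would be a meromorphic $m$ on $X$ with $m-m_a$ holomorphic on each $U_a$. Let $m=\sum P_k$ be the homogeneous expansion at $0$, and $e_i$ the unit vectors. For $k\geq1$, the average of $P_k(\sum c_i\omega_ie_i)$ over independent $k$th roots of unity $\omega_i$ is $\sum c_i^kP_k(e_i)$. Hence $\sum_i|P_k(e_i)|\le\|P_k\|_B$. So $m(te_i)$ is constant for all but countably many $i$, although it has a pole at $t=1$. Thus $H^1(\fU,L)\ne0$.
\end{ex}

Second, recall that the disc algebra $\bA$ is said to have the uniform approximation property if there are numbers $\lambda$ and $k(n)$ such that every subspace of $\bA$ of dimension $\le n$ is fixed pointwise by an operator $\bA\to\bA$ of norm $\le\lambda$ and rank $\le k(n)$. The next proposition will not be used later.

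\begin{prop}
If $\bA$ has this property, then every separable Banach space is admissible.
\end{prop}

\begin{proof}
Given $F\subset E$, choose a closed $N_0$ of finite codimension with $\|v\|\le2\|v\|_{E/N_0}$ on $F$. Then $\|v\|\le3\|v\|_{E/F}+2\|v\|_{E/N_0}$ on $E$. Let $Q=E/(N_0+F)$ and $k=k(\dim Q)$.

Contractions $W\to Q$ from normed spaces of dimension $\le k$, written in Auerbach bases, form a compact space. For closed $N\subset N_0$ of finite codimension, those that lift to a contraction into $E/(N+F)$ form a closed subset $\mathcal C_N$. For finite dimensional $G\supset F$ that maps onto $Q$, those that lift to a map of norm $<2$ into $G/F$ form an open subset $\mathcal D_G$. A member of all $\mathcal C_N$ lifts to a contraction into $(E/F)^{**}$, as one sees by taking a limit of the adjoints. By local reflexivity it lies in some $\mathcal D_G$. By compactness we can therefore fix $N,G$ with $\mathcal C_N\subset\mathcal D_G$.

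Suppose $x\in\bA\otimes E/N$ and $y\colon\bT\to F$ satisfy $\|x-\bar y\|_\bT\le1$. Let $T$ be an operator on $\bA$, of norm $\leq\lambda$ and rank $\le k$, that fixes the coordinates of the image of $x$ in $Q$. Apply $T$ to the image of $x$ in $E/(N+F)$. The result is bounded by $\lambda$ and takes values in a subspace of dimension $\le k$. Since $\mathcal C_N\subset\mathcal D_G$, we obtain $z\in\bA\otimes G$ with $\|z\|_{E/F}\le2\lambda$ on $\bT$ and $z\equiv x$ modulo $N_0+F$. Adding an element of $\bA\otimes F$ we arrange $z\equiv x$ modulo $N_0$. Then $\|z-y\|_\bT\le6\lambda+2$.

Finally, let $x$ be any polynomial and $y$ a trigonometric polynomial. Apply the above to $x/h$, $y/h$, where $h$ is the outer function of modulus $\|x-\bar y\|+\var$. Letting $\var\to0$ and using density we obtain (2.1).
\end{proof}

\section{The proof of Theorem 3.1}

We grant Theorem 2.3 for now, and use the double complex of \cite[Section 4]{L4}. The manifold $S^{[p+1]}$ is a direct submanifold of $S^{p+1}$, while $U_a$ and $\pi_p^{-1}U_a$ are direct submanifolds of $S$ and $S^{[p+2]}$. So all of them are Stein. In particular $H^n(\fU,L)\approx H^n(X,L)$ by Leray's theorem. Let
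$$
K^{pq}=C^q(\pi_p^{-1}\fU,\pi_p^*L)\quad(p\ge0,\ q\ge-1),\qquad K^{-1,q}=C^q(\fU,L).
$$
Elements of $K^{pq}$ are functions $f(b_0,\ldots,b_p;a_0,\ldots,a_q;x)\in L_x$, holomorphic in the $b_i$ and $x$. Thus $K^{p,-1}=C^p_\hol(\fU,L)$, with the finer topology. Write $\partial$ and $\delta$ for the commuting coboundaries in the variables $b$ and $a$.

For $q\ge0$ the complex $K^{\bullet q}$ is exact, since inserting $a_0$ as the first variable $b$ is a contracting homotopy. For $p\ge0$ the complex $K^{p\bullet}$ is exact, and its differentials are open onto their ranges, by Theorem 2.3(c). Given a cocycle $k^{-1}\in Z^n(\fU,L)$, we can therefore successively solve
$$
\delta k^p=(-1)^p\partial k^{p-1},\qquad k^p\in K^{p,n-1-p},\quad p=0,\ldots,n.
$$
As in any double complex with exact rows and columns, $[k^{-1}]\mapsto[k^n]$ is a well defined isomorphism $H^n(\fU,L)\to H^n(C^\bullet_\hol(\fU,L))$. It is continuous: by openness, $k^n$ can be chosen in any given neighborhood of $0$ once $k^{-1}$ is close enough to $0$.

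If $k^{-1}=f$ is a holomorphic cocycle, we can take $k^p=f_{b_0\ldots b_pa_0\ldots a_{n-1-p}}$, and then $k^n=f$. So our isomorphism is the inverse of the continuous map induced by inclusion. This proves the theorem for the finer topology. Both maps remain continuous with the coarser one. Lastly, antisymmetrization is a continuous projection of both complexes that commutes with $\delta$ and with inclusion, and the alternating case follows.\qed

\section{A substitute for projections}

\begin{lemma}
Let $E$ be admissible, $\beta,F,G$ as in Definition 2.1, and $\lambda=8\beta$. There are a number $C$ and linear forms $\mu_x$, $x\in E$, on the polynomials on $G$, such that $\mu_x(1)=1$ and the following holds. For every $y_0\in F$ and $\var>0$ there is a holomorphic map
$$
B(y_0,\var)\ni x\mapsto k_x\in L^1\big(G\cap B(y_0,\lambda\var)\big)
$$
with $\|k_x\|\le C$ and $\mu_x(P)=\int Pk_x$ for all polynomials $P$.
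\end{lemma}

Here $C$ depends on $F$, but $\lambda$ does not.

\begin{proof}
We construct the Laplace transform of $\mu_x$, beginning with a psh weight. Let $Q=E/N$. On $G^*\times Q$ define the upper semicontinuous function
$$
w(\xi,x)=\inf_{y\in F}\big\{\re\xi(y)+\beta\|\xi\|^2+\beta\|x-\bar y\|^2\big\}.
$$
It is finite, and for $y\in F$
\begin{equation}
w(\xi,x+\bar y)=w(\xi,x)+\re\xi(y),\qquad w(\xi,x)\le\beta(\|\xi\|^2+\|x\|^2).\tag{5.1}
\end{equation}
Let $u(z)$ be the infimum of $\int_\bT w\circ\gamma$ over maps $\gamma$ into $G^*\times Q$, holomorphic near the closed unit disc, with $\gamma(0)=z$. Then $u\le w$, and by Poletsky's theorem \cite{Po} $u$ is psh or identically $-\infty$.

Suppose $\gamma=(\xi,x)$ and $\gamma(0)=0$. Then $\int_\bT\xi(z)=0$ for $z\in L^2_+(G)$, so (2.1) gives
$$
\Big|\int_\bT\xi(y)\Big|\le\beta\|\xi\|_{L^2}\|x-\bar y\|_{L^2},\qquad y\in L^2(F).
$$
The infimum defining $w$ can be taken over a countable set. By monotone convergence, $\int w\circ\gamma$ is therefore the infimum of $\int(\re\xi(y)+\beta\|\xi\|^2+\beta\|x-\bar y\|^2)$ over simple functions $y\colon\bT\to F$. These integrals are nonnegative. Hence $u(0)\ge0$, and $u$ is psh.

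Let $W\subset Q$ be a complement of $\bar F$, and $m=\dim(G^*\times W)$. As $u(0)>-\infty$, \cite[Theorems 4.4.4, 4.4.5]{H} provide an entire function $\Psi$ on $G^*\times W$ with $\Psi(0)=1$ and
$$
\int_{G^*\times W}|\Psi|^2e^{-2w}(1+|z|^2)^{-3m}\le\int_{G^*\times W}|\Psi|^2e^{-2u}(1+|z|^2)^{-3m}<\infty.
$$
Extend it to $G^*\times Q$ by $\Psi(\xi,x+\bar y)=e^{\xi(y)}\Psi(\xi,x)$. By (5.1), $|\Psi|e^{-w}$ is invariant under translation by $\bar F$. The mean value inequality on unit balls of the affine spaces $G^*\times(W+\bar y)$, together with (5.1), now gives
$$
|\Psi(\xi,x)|\le C_1\exp2\beta(\|\xi\|^2+\|x\|^2).
$$
For $x\in E$ put $\Phi(\xi,x)=\int_\bT\Psi(\zeta\xi,\bar x/\zeta)\,d\zeta$. The identity $\Phi(t\xi,x/t)=\Phi(\xi,x)$ holds for $|t|=1$, hence for all $t\ne0$. Using the best $t$ in the estimate above, we obtain
\begin{equation}
\begin{gathered}
|\Phi(\xi,x)|\le C_1e^{4\beta\|\xi\|\|x\|},\qquad\Phi(0,x)=1,\\
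\Phi(\xi,x+y)=e^{\xi(y)}\Phi(\xi,x),\qquad y\in F.
\end{gathered}\tag{5.2}
\end{equation}

Define $\mu_x(P)=P(\partial/\partial\xi)\Phi(\xi,x)|_{\xi=0}$. It remains to find $k_x$ with Laplace transform $\int e^{\xi(y)}k_x(y)\,dy=\Phi(\xi,x)$. By translation and dilation we can assume $y_0=0$ and $\var=1/(4\beta)$. Let $\mathcal E$ be the Banach space of entire functions $h$ on $G^*$ with finite norm $\sup|h(\xi)|e^{-\|\xi\|}$. The map $B(0,\var)\ni x\mapsto\Phi(\cdot,x)\in\mathcal E$ is bounded and pointwise holomorphic, so it is holomorphic.

By \cite[Theorem 4.5.3]{H}, each $h\in\mathcal E$ is the Laplace transform of an analytic functional carried by the closed unit ball of $G$. Such a functional is continuous in the norm of $L^2(G\cap B(0,2))$. So $h$ is the transform of a $k$ in this space, which is unique if we take it orthogonal to the kernel of the transform. By the closed graph theorem $h\mapsto k$ is a bounded operator. Applying it to $\Phi(\cdot,x)$ gives $k_x$.
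\end{proof}

Put $\kappa=\lambda+1\geq 9$ and
$$
\Delta(x)=\{y\in G\colon\|y-x\|\le\kappa\dist(x,F)\}.
$$
Suppose $g$ is holomorphic near $\Delta(x)$, with values in a Banach space. Take $\var$ slightly greater than $\dist(x,F)$ and $y_0\in F\cap B(x,\var)$, and set $\mu_x(g)=\int gk_x$. This is independent of the choices, because scalar holomorphic functions on a convex open set are limits of polynomials. We have $\|\mu_x(g)\|\le C\|g\|_{\Delta(x)}$. The same $y_0,\var$ serve for all nearby $x$. Therefore $\mu_x(g(\cdot,x))$ is holomorphic in $x$ when $g$ is jointly holomorphic.

\section{Pseudoconvex sets}

Let $\Omega$ be a pseudoconvex open set in a separable space $E$. Fix finite dimensional subspaces $F_1\subset F_2\subset\ldots$ with dense union, and put $d_n(x)=\dist(x,F_n)$. By a \emph{gauge} we mean a $1$-Lipschitz function $r\colon\Omega\to(0,1]$ such that $-\log r$ is psh, $r(x)\|x\|\le1$, and $B(x,r(x))\subset\Omega$.

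\begin{lemma}
If $u\colon\Omega\to(0,\infty)$ is locally bounded away from $0$, there is a gauge $r\le u$. In particular, the balls $B(x,r(x))$ can be made to refine any given open cover.
\end{lemma}

This is a form of plurisubharmonic domination, which \cite{P2} proves under the bounded approximation property. We reduce it to the following known fact \cite{L1}, \cite[Theorem 1.3]{P1}: any locally bounded real function on $c_0$ is dominated by $\|h\|$ for some entire $h$ with values in a Banach space.

\begin{proof}
We can assume $u(x)\le\min(1,1/\|x\|)$. Let $d_0(x)=\max(\|x\|,1/\dist(x,E\setminus\Omega))$. Each $\log d_n$ is psh, and $D=(d_n)_{n\ge0}\colon\Omega\to c_0$ is continuous. If $D(x_k)$ converges, then the $x_k$ are bounded, stay away from $\partial\Omega$, and satisfy $\sup_kd_n(x_k)\to0$. So they have a cluster point in $\Omega$. It follows that $v(a)=\sup\{1/u(x)\colon D(x)=a\}$, with $\sup\emptyset=1$, is locally bounded on $c_0$.

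Choose an entire $h$ with $\|h\|\ge v$, and let
$$
\varphi(a)=\max\{\log\|h(t_0a_0,t_1a_1,\ldots)\|\colon|t_n|\le1\text{ for all }n\}.
$$
The infinite polydisc is compact and acts continuously on $c_0$, so $\varphi$ is continuous and psh. It is also an increasing function of the $|a_n|$. Hence $\varphi(e^{s_0},\ldots,e^{s_n},0,\ldots)$ is convex and increasing in the $s_j$, and $\varphi(d_0,\ldots,d_n,0,\ldots)$ is psh. Letting $n\to\infty$ shows that the continuous function $\psi=\varphi\circ D\ge-\log u$ is psh. Take for $r(x)$ the distance from $(x,0)$ to the complement of the pseudoconvex set $\{(x,t)\in\Omega\times\bC\colon|t|<e^{-\psi(x)}\}$.
\end{proof}

From now on $E$ is admissible, and $\theta=1/(8\kappa)$. Given a gauge, define
$$
\rho_n(x)=\max(1/n,d_n(x))/r(x),\qquad T_n^j=\{x\in\Omega\colon\rho_n(x)<\theta^j\},\quad j\ge0.
$$
The $\rho_n$ are continuous and psh, and they decrease to $0$. For each $j$ the $T_n^j$ therefore form an increasing cover of $\Omega$ by bounded pseudoconvex sets. They play the part of the exhaustions in \cite{GK,L1,L2}. If $\|x'-x\|\le\var r(x)$ and $\var\le1/2$, then
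\begin{equation}
r(x')\ge r(x)/2,\qquad\rho_n(x')\le\frac{\rho_n(x)+\var}{1-\var}\le\rho_n(x)+2\var(1+\rho_n(x)).\tag{6.1}
\end{equation}

Let $G_m$, $\mu^m_x$, $\Delta_m(x)$, $C_m$ be the objects that Section 5 associates with $F_m$. Consider the finite dimensional pseudoconvex set
$$
Y_m=\{(y,t)\in(\Omega\cap G_m)\times\bC\colon|t|<r(y)\}.
$$
For $n\le m$ it has sublevel sets
$$
O^j_{nm}=\{(y,t)\in Y_m\colon\rho_n(y)<\theta^j,\ |t|<\theta^jr(y)\},\qquad O^j_m=O^j_{mm}.
$$
With any open $O\subset Y_m$ we associate the open set
$$
O^\flat=\{x\in\Omega\colon(y,t)\in O\text{ whenever }y\in\Delta_m(x),\ |t|\le\kappa d_m(x)\}.
$$
From (6.1) we obtain
\begin{equation}
O^{j+1}_{nm}\Subset O^j_{nm},\qquad T_n^{j+1}\subset(O^j_{nm})^\flat,\qquad y+tB\subset T^j_n\ \text{ if }(y,t)\in O^{j+1}_{nm}.\tag{6.2}
\end{equation}

Now let $L\to\Omega$ be a Banach bundle, and norm its fibers using a partition of unity. Choose the gauge so that over each $B(x,r(x))$ there is a trivialization which, together with its inverse, is bounded. We define a Banach bundle $\Lambda\to Y_m$. Its fiber at $(y,t)$ consists of the bounded holomorphic maps $B\ni v\mapsto s(v)\in L_{y+tv}$, with the sup norm. The trivialization over $B(x,r(x))$ trivializes $\Lambda$ where $\|y-x\|+|t|<r(x)$. The transition maps are multiplications by $g(y+tv)$ with $g$ bounded and holomorphic, so they are holomorphic in $(y,t)$.

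We shall pass between $L$ and $\Lambda$ in both directions. A section $f$ of $L$ over an open set gives
$$
\hat f(y,t)(v)=f(y+tv).
$$
This is a holomorphic section of $\Lambda$ wherever $f$ is defined and bounded on $y+tB$, locally uniformly in $(y,t)$. Conversely, for $s\in\Gamma(O,\Lambda)$ and $x\in O^\flat$ let
$$
(\Pi s)(x)=\mu^m_x\Big(y\mapsto\int_\bT s(y,\tau\zeta)\Big(\frac{x-y}{\tau\zeta}\Big)d\zeta\Big),
$$
with $\tau$ slightly greater than $\kappa d_m(x)$. The integrand lies in the fixed space $L_x$, and by Cauchy's theorem the integral does not depend on $\tau$. By the end of Section 5, $\Pi\colon\Gamma(O,\Lambda)\to\Gamma(O^\flat,L)$ is a linear map. It commutes with restrictions, and
\begin{equation}
\|\Pi s\|_{O^\flat}\le C_m\|s\|_O,\qquad\Pi\hat f=f.\tag{6.3}
\end{equation}

Let $\Gamma_r\subset\Gamma(\Omega,L)$ consist of the sections that are bounded on every $T^5_n$.

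\begin{lemma}
Let $O\subset Y_m$ be a sublevel set, $O'\Subset O$ open, and $s\in\Gamma(O,\Lambda)$. Then $\Pi s$ is a uniform limit on $O'^\flat\cap T^5_m$ of elements of $\Gamma_r$.
\end{lemma}

\begin{proof}
By Theorem 2.4 and (6.3) we can assume that $s=s_m$ is defined on all of $Y_m$. Fix $\var>0$, and suppose $s_n\in\Gamma(Y_n,\Lambda)$ has been constructed for some $n\ge m$. By (6.2), $f_n=\Pi s_n$ is bounded on $T^2_n$, so $\hat f_n$ is holomorphic on $O^3_{n,n+1}$. Approximate it on $O^4_{n,n+1}$ by $s_{n+1}\in\Gamma(Y_{n+1},\Lambda)$. By (6.2) and (6.3) we can achieve $\|f_{n+1}-f_n\|<2^{-n}\var$ on $T^5_n$. Then $\lim f_n$ belongs to $\Gamma_r$ and is within $\var$ of $\Pi s$ on $T^5_m$.
\end{proof}

\begin{prop}
$H^q(\Omega,L)=0$ for $q\ge1$, and $L$ is a direct summand of a trivial bundle.
\end{prop}

\begin{proof}
Let $\fV^k$ be the cover by the balls $V^k_x=B(x,2^{-k}r(x))$, $x\in\Omega$. Call a cochain bounded if each of its components is bounded. We claim:

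$(*)$ \emph{For $k=0,1$, a bounded cocycle $f$ of $\fV^k|T^j_m$, of positive degree, restricts to the coboundary of a bounded cochain of $\fV^{k+1}|T^{j+3}_m$.}

Indeed, $O^{j+1}_m$ is covered by the pseudoconvex sets
$$
W_x=\{(y,t)\in O^{j+1}_m\colon\|y-x\|+|t|<2^{-k}r(x)\},
$$
and $\hat f$ is a cocycle of this cover. By Theorem 2.4 and Leray's theorem, $\hat f=\delta s$. Define $W'_x\Subset W_x$ in the same way from $O_m^{j+2}$ and $\frac34 2^{-k}r(x)$. If $x'\in V^{k+1}_x\cap T^{j+3}_m$, then $2\kappa d_m(x')<3\kappa\theta^3r(x)<r(x)/8$. Together with (6.2) this shows $x'\in(W'_x)^\flat$. So $\Pi s$ is the required cochain.

By paracompactness, a class in $H^q(\Omega,L)$ is represented by a bounded cocycle $f$ of a sufficiently fine cover. By Lemma 6.1 we can take this cover to be $\fV^0$. Then $(*)$ gives bounded cochains $g^m$ of $\fV^1|T^3_m$ with $\delta g^m=f$.

If $q=1$, then $e^m=g^{m+1}-g^m$ is a section over $T^3_m$, bounded on each $V_x^1\cap T^3_m$. So $\hat e^m$ is holomorphic on $O^4_m$. Lemma 6.2 provides $h^m\in\Gamma(\Omega,L)$ with $\|e^m-h^m\|<2^{-m}$ on $T^6_m$. The cochains $g^m-\sum_{i<m}h^i$ converge locally uniformly, and their limit has coboundary $f$.

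If $q\ge2$, then $(*)$ gives $g^{m+1}-g^m=\delta h^m$ on $\fV^2|T^6_m$. For each $x$ choose $m(x)$ with $x\in T^6_{m(x)}$, and pass to the cover by the sets $V^2_x\cap T^6_{m(x)}$. Make $h^m$ a cochain of this cover by setting it equal to $0$ on simplices that have a vertex with $m(x)>m$. Then each component of $g^m-\delta\sum_{i<m}h^i$ is defined and independent of $m$ for large $m$. Again the limit has coboundary $f$. Thus $H^q(\Omega,L)=0$.

For the second statement fix $x\in\Omega$, and $m$ with $x\in T^5_m$. The trivialization over $B(x,r(x))$ is a bounded section $e$ of a bundle $\Hom(Z,L)$, where $Z$ is a Banach space. Apply Lemma 6.2 to $\hat e$ on $\{\|y-x\|+|t|<r(x)\}$. We obtain a global section of $\Hom(Z,L)$ that is invertible near $x$ and bounded on each $T^5_n$. By Lindel\"of's theorem there are countably many such sections $\varphi_i$ of $\Hom(Z_i,L)$, one of which is invertible at any given point. Scale them so that $\|\varphi_i\|\le1$ on $T^5_i$. They then define a homomorphism $\varphi$ to $L$ from the trivial bundle whose fiber is the $\ell^1$ sum of the $Z_i$. As $\varphi$ has local right inverses, $\Ker\varphi$ is a Banach bundle. Since $H^1(\Omega,\Hom(L,\Ker\varphi))=0$, it has a global right inverse.
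\end{proof}

\section{Submanifolds}

To reach submanifolds we use infinite resolutions and the Koszul complex, following the plan of \cite{LP}. Throughout, open sets are in an admissible space.

For our purposes an \emph{analytic sheaf} $\cF$ is a collection of sheaves of abelian groups $\cF^Z$, one for each Banach space $Z$. Sections of $\cF^Z$ can be composed, biadditively and functorially, with holomorphic $\Hom(Z',Z)$-valued functions to give sections of $\cF^{Z'}$. Homomorphisms must respect composition. Kernels, exactness and acyclicity (vanishing of cohomology in positive degrees) refer to all $Z$ at once. A Banach bundle $R$ is an analytic sheaf with $R^Z=\Hom(Z,R)$. Homomorphisms to $\cF$ from the trivial bundle with fiber $Z$ are the same as sections of $\cF^Z$.

A \emph{resolution} of $\cF$ over $V$ is a collection of exact sequences
$$
0\to\cK_{j+1}\to R_j\to\cK_j\to0,\qquad j\ge0,\quad\cK_0=\cF|V,
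$$
with $R_j$ Banach bundles. It is \emph{complete} if all $\cK_j$ are acyclic on all pseudoconvex subsets of $V$.

\begin{lemma}
A resolution over $V$ is complete if each point has a neighborhood $U$ such that the $\cK_j$ are acyclic on every finite intersection of balls that is contained in $U$.
\end{lemma}

\begin{proof}
Let $\Omega\subset V$ be pseudoconvex, with a gauge such that each $B(x,r(x))$ lies in some $U$. Fix $n$ and $i\ge0$, and put $\var=\theta^{i+1}$. Each point of $T^{i+1}_n$ lies in a ball $B(y,2\var r(y))$ with $y$ in the compact set $F_n\cap\{\rho_n\le2\var\}$. Hence finitely many of the balls $B(y,3\var r(y))$, say $k$ of them, cover $T^{i+1}_n$. By (6.1) their union $W$ lies in $T^i_n$. By Leray's theorem $H^q(W,\cK_j)=0$ for $q\ge k$.

On pseudoconvex sets Proposition 6.3 gives natural isomorphisms $H^q(\cK_j)\approx H^{q+k}(\cK_{j+k})$, $q\ge1$. Therefore the restrictions
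\begin{equation}
H^q(T^i_n,\cK_j)\to H^q(T^{i+1}_n,\cK_j),\qquad q\ge1,\tag{7.1}
\end{equation}
all vanish. For each $i$, a flabby resolution gives the exact sequence
$$
0\to{\varprojlim_n}^1H^{q-1}(T^i_n,\cK_j)\to H^q(\Omega,\cK_j)\to\varprojlim_nH^q(T^i_n,\cK_j),
$$
and these sequences are compatible with restriction from $i$ to $i+1$. Let $q\ge2$. By (7.1) any class in $H^q(\Omega,\cK_j)$ comes from the left term with $i=1$. That term maps to zero in the left term with $i=2$, so the class vanishes. Finally $H^1(\Omega,\cK_j)\approx H^2(\Omega,\cK_{j+1})=0$.
\end{proof}

\begin{lemma}
If $\Omega$ is pseudoconvex and $\cF$ has a complete resolution near each of its points, then it has one over $\Omega$.
\end{lemma}

\begin{proof}
First suppose $\cF$ has complete resolutions over pseudoconvex sets $V_i$, which either are two in number or form an increasing sequence. We show that it has one over $V=\bigcup V_i$.

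Let $\varphi_i$ be the first map $R_0\to\cF$ of the resolution over $V_i$. Adding a bundle that is mapped to $0$, we can assume by Proposition 6.3 that its source is trivial, with fiber $Z_i$. The kernels being acyclic, over $V_i\cap V_{i+1}$ we can write $\varphi_i=\varphi_{i+1}\alpha$ and $\varphi_{i+1}=\varphi_i\alpha'$. Let $Z$ be the $\ell^1$ sum of the $Z_i$, and extend each $\varphi_i$ by $0$ on the other summands. Define an automorphism $g_i$ of $(V_i\cap V_{i+1})\times Z$ by
$$
g_i(z,z')=\big(z-\alpha'z',\ z'+\alpha(z-\alpha'z')\big)\quad\text{on }Z_i\oplus Z_{i+1},
$$
and by the identity on the other summands. Then $\varphi_{i+1}g_i=\varphi_i$. The $g_i$ and their products glue the $V_i\times Z$ to a bundle over $V$ that maps onto $\cF$. Over $V_i$ the kernel is the sum of the old kernel and a trivial bundle, so it again has a complete resolution. We can therefore repeat the construction indefinitely. The resulting resolution over $V$ is complete by Lemma 7.1.

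Now choose a gauge such that $\cF$ has a complete resolution over each $B(x,r(x))$. By the above it suffices to find one over each $T^1_n$. Choose real linear forms $l_1,\ldots,l_k$ of norm $1$ with $\|v\|\le2\max|l_i(v)|$ on $F_n$. Then $\|v\|\le3d_n(v)+2\max|l_i(v)|$ on $E$. For an open box $Q\subset\mathbb R^k$ consider the pseudoconvex set $T_Q=\{x\in T^1_n\colon(l_i(x))\in Q\}$. If the sides of $Q$ are at most $1/n$, then for $x,x'\in T_Q$
$$
\|x-x'\|\le3\theta(r(x)+r(x'))+2\theta r(x)\le8\theta r(x)+3\theta\|x-x'\|.
$$
So $T_Q\subset B(x,r(x))$, and there is a complete resolution over $T_Q$. Any bounded box is built from such small ones by repeatedly forming a box as the union of two boxes. As $T_Q=T^1_n$ for large $Q$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem 2.3(a), (b)]
We can assume that $M$ is a direct submanifold of a pseudoconvex $\Omega\subset E$. Define $\cF$ on $\Omega$ by $\cF^Z(U)=\Gamma(U\cap M,\Hom(Z,L))$. We show that it has complete resolutions near points of $M$; elsewhere it is zero.

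In a chart we can assume that $E=E'\oplus E''$ with the maximum norm, that $M$ is given by $x''=0$, and that $L$ is trivial with fiber $Z_0$. Let $R_j$ be the trivial bundle of $Z_0$-valued $j$-forms in $dx''$. Let $\iota\colon R_{j+1}\to R_j$ be contraction with the vector field $x''$, and $R_0\to\cF$ restriction.

This complex is exact on sections over any product $U=U'\times U''$ of convex open sets in the chart. Indeed, $R_0\to\cF$ is clearly onto there. Let $\omega$ be a section of $R^Z_j$ in the kernel. If $0\in U''$, put $m_t(x',x'')=(x',tx'')$, and let $d''$ be the exterior derivative in $x''$. Cartan's formula gives
$$
\omega=\iota\int_0^1m_t^*d''\omega\,\frac{dt}t.
$$
If $0\notin U''$, some complex linear form $l(x'')$ has no zero on $U''$, and $\omega=\iota(dl\wedge\omega/l)$.

Moreover $\cF$ is acyclic on $U$, by Proposition 6.3 and because $U'$ is a holomorphic retract of $U'\times E''$. By induction so are all the kernels $\cK_j$. Finite intersections of balls are such products, so the resolution is complete by Lemma 7.1. Lemma 7.2 now gives $H^q(M,L)=H^q(\Omega,\cF^\bC)=0$, which is (b).

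When $L=M\times\bC$, the sheaf $\cK_1$ above is the ideal sheaf $\mathcal I$ of $M$. By Lemma 7.2 it too has a complete resolution over $\Omega$. In particular
\begin{equation}
H^1(\Omega,\mathcal I)=0,\tag{7.2}
\end{equation}
and some trivial bundle maps onto $\mathcal I$. This yields a holomorphic map $g$ from $\Omega$ to a Banach space whose zero set is $M$.

By (b), the subbundle $TM\subset M\times E$ has a complement $\nu$. As in the usual construction of tubular neighborhoods, $(x,v)\mapsto x+v$ maps a neighborhood of the zero section of $\nu$ biholomorphically onto a neighborhood $N\subset\Omega$ of $M$. So $N$ retracts holomorphically on $M$. By Lemma 6.1 there is a gauge with $r\le\|g\|$ on $\Omega\setminus N$. Then $\{\|g\|<r\}\subset N$ is a pseudoconvex neighborhood of $M$ that retracts on it. Applying Proposition 6.3 to the pull back of $L$ completes the proof of (a).
\end{proof}

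\section{Openness of the coboundary}

Fix a pseudoconvex $\Omega$ in an admissible space, and a gauge on it. We use Section 6 with the trivial bundle $\Omega\times Z$. Call \emph{special} a set of the form
$$
K=\{x\in\Omega\colon\rho_{n_i}(x)\le c_i\text{ for all }i\},
$$
where $n_1<n_2<\ldots$, $0<c_i\le1/2$, and $c_i\to0$. Put
$$
K^{(k)}=\{x\in\Omega\colon\rho_{n_i}(x)<c_i+1/k\text{ for }i\le k\}.
$$
Any sequence $x_k\in K^{(k)}$ is totally bounded and stays away from $\partial\Omega$, so it has a cluster point in $K$. Thus $K$ is compact, and the pseudoconvex sets $K^{(k)}$ form a basis of its neighborhoods. By Dini's theorem every compact subset of $\Omega$ lies in a special set.

\begin{lemma}
Each open neighborhood $N$ of a special set $K$ contains a neighborhood of $K$ on which every bounded $f\in\cO^Z(N)$ is a uniform limit of elements of $\Gamma_r$.
\end{lemma}

\begin{proof}
Let $K^{(k)}\subset N$, $\psi=\max_{i\le k}(\rho_{n_i}-c_i)$, and
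$$
O(\eta)=\{(y,t)\in Y_m\colon\psi(y)<\eta,\ |t|<\eta r(y)\}.
$$
With $\eta=1/(5k)$, (6.1) shows that $\hat f$ is holomorphic on $O(\eta)$, and that $K\subset O(\eta/2)^\flat\cap T^5_m$ for large $m$. Now apply Lemma 6.2.
\end{proof}

The next lemma says that $\tau_\delta$ seminorms are ported by compact sets. For balanced domains in spaces with a basis this is due to Dineen and Mujica, see \cite{D,M2}.

\begin{lemma}
For every continuous seminorm $p$ on $\cO^Z(\Omega)$ there are a special set $K$ and a seminorm $\tilde p$ on holomorphic germs along $K$ with the following properties: $\tilde p=p$ on $\cO^Z(\Omega)$, and $\tilde p(f)\le C_N\|f\|_N$ for every open $N\supset K$ and $f\in\cO^Z(N)$.
\end{lemma}

\begin{proof}
If $X_1\subset X_2\subset\ldots$ is an open cover of $\Omega$, then for some $m$ and $C$
\begin{equation}
p(f)\le C\|f\|_{X_m},\qquad f\in\cO^Z(\Omega).\tag{8.1}
\end{equation}
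Otherwise there would be $f_m$ with $\|f_m\|_{X_m}\le1$ and $p(f_m)>m$, and these would form a locally bounded family.

Say that $V$ \emph{carries} $p$ if $p(f)\le C\|f\|_V$ for some $C$ and all $f\in\Gamma_r$. Let $\var_k=2^{-k}\theta^7$. We shall find $n_1<n_2<\ldots$ such that, with
$$
\psi_1=\rho_{n_1}-\var_1,\qquad\psi_{k+1}=\max(\psi_k-16\kappa\var_k,\ \rho_{n_{k+1}}-\var_{k+1}),
$$
each $V_k=\{\psi_k<0\}$ carries $p$. Note that $\psi_k=\max_{i\le k}(\rho_{n_i}-c_{ik})$ with $0<c_{ik}\le33\kappa\var_i$.

The number $n_1$ exists by (8.1). Suppose $V_k$ carries $p$. Write $\psi=\psi_k$, $c=4\kappa\var_k$, $\eta=\var_k/10$. Choose $l>0$ with $e^{-lc}<\eta$. On $Y_m$, $m\ge n_k$, put $\sigma=|t|/r(y)$ and $\chi=e^{l(\psi(y)-2c)}$. The sublevel set
$$
W=\{\sigma<\theta^6,\ \sigma\chi<\eta\}
$$
is the union of $W_1=W\cap\{\psi(y)<3c\}$ and $W_2=W\cap\{\sigma<\eta\}$. Let
$$
O_1=\{\psi(y)<c,\ \sigma<c\}\Subset W_1,\qquad O_2=O^7_m\cap\{\sigma(1+\chi)<\eta/2\}\Subset W_2.
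$$
By (6.1), $V_k\subset O_1^\flat\cap T^5_m$. If $x\in T^8_m$, $y\in\Delta_m(x)$ and $|t|\le\kappa d_m(x)$, then $\sigma\le2\kappa\rho_m(x)$ and $\psi(y)\le\rho_1(y)\le2\rho_1(x)+1$. Hence $O_2^\flat\cap T^5_m$ contains
$$
X_m=\{x\in T^8_m\colon4\kappa\rho_m(x)(1+e^{l(2\rho_1(x)+1)})<\eta\}.
$$
These sets increase to $\Omega$, so we can fix $m\geq n_k$ such that $X_m$ carries $p$. Then choose $n_{k+1}>m$ so that $\rho_{n_{k+1}}<\eta$ on the relatively compact set $G_m\cap\{\psi<3c\}$. By (6.1), $y+tB\subset V_{k+1}$ for $(y,t)\in W_1\cap W_2$.

Let $f\in\Gamma_r$ satisfy $\|f\|_{V_{k+1}}\le1$. Since $f$ is bounded on all $T^5_n$, the section $\hat f$ is holomorphic on $W$. It is bounded by $1$ on $W_1\cap W_2$. By Theorem 2.4 on $W$ and the open mapping theorem, $\hat f=s_1-s_2$ on $W_1\cap W_2$, where $s_i\in\Gamma(W_i,\Lambda)$ and $\|s_i\|_{O_i}$ is bounded independently of $f$. The sections $s_1$ and $\hat f+s_2$ glue to a section $s$ over $W$. Lemma 6.2 gives $g\in\Gamma_r$ with $\|g-\Pi s\|\le1$ on $V_k\cup X_m$. Now $\Pi s=\Pi s_1$ on $V_k$ and $\Pi s=f+\Pi s_2$ on $X_m$. So $\|g\|_{V_k}$ and $\|f-g\|_{X_m}$ are bounded independently of $f$, and hence so is $p(f)\le p(g)+p(f-g)$. Thus $V_{k+1}$ carries $p$.

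Let $K$ be the special set defined by these $n_i$ and $c_i=33\kappa\var_i$. As $V_k\subset K^{(k)}$, every neighborhood of $K$ carries $p$. For a germ $f$ put $\tilde p(f)=\lim p(g_j)$, where $g_j\in\Gamma_r$ converge to $f$ uniformly near $K$. By Lemma 8.1 this defines a seminorm with the required estimate.

Finally let $f\in\cO^Z(\Omega)$. Choose a gauge $r'\le r$ such that $f$ is bounded on each $B(x,r'(x))$, and let $T'_m\subset T^5_m$ be the analogue of $T^5_m$ for $r'$. Apply Lemma 6.2 to $\hat f$ on $\{|t|<r'(y)\}$. It gives $g_j\in\Gamma_r$ that converge to $f$ uniformly on $T'_m$. For large $m$ this set contains $K$ and can serve as $X_m$ in (8.1). Hence $p(f)=\lim p(g_j)=\tilde p(f)$.
\end{proof}

\begin{proof}[Proof of Theorem 2.3(c)]
Surjectivity follows from (b) and Leray's theorem. For openness we can assume that $M$ is connected. Let $\varpi\colon\Omega\to M$ be a retraction as in (a). Each $\varpi^{-1}V_i$ is Stein, since its graph is a direct submanifold of $\Omega\times V_i$. It is therefore pseudoconvex. Indeed, each component of a finite dimensional slice embeds properly in a pseudoconvex set of a separable space, and so has a psh exhaustion by Lemma 6.1. By (a), $C^\bullet(\fV,L)$ is a topological direct summand of some $C^\bullet(\varpi^{-1}\fV,\Omega\times Z)$. So we can assume that $M=\Omega$, that $L=\Omega\times Z$, and that the $V_i$ are pseudoconvex.

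Consider a seminorm $p(f)=\sum_{a\in J}p_a(f_a)$ on $C^q$, where $J$ is a finite set of simplices and the $p_a$ are continuous. It suffices to find a continuous seminorm $p'$ on $C^{q+1}$ such that
\begin{equation}
\inf\{p(f')\colon\delta f'=\delta f\}\le p'(\delta f),\qquad f\in C^q.\tag{8.2}
\end{equation}
Let $K_a\subset V_a$ and $\tilde p_a$ be given by Lemma 8.2. If $q\geq0$, for each $(q-1)$-face $b$ of a simplex in $J$ choose a special subset $K_b$ of $V_b$ that contains $K_a$ whenever $b$ is a face of $a\in J$. Let $K$ be a special subset of $\Omega$ containing all these sets $K_c$.

Choose a finite set $I_0$ of indices, including all vertices of $J$, and $\var>0$. We can do this so that the pseudoconvex sets $V_i'=\{x\colon\dist(x,E\setminus V_i)>\var\}$, $i\in I_0$, cover $K$, and so that $K_c\subset V'_i$ for each vertex $i$ of $c$. Take $k$ such that the $V_i'$ cover the closure of $K^{(k)}$, and put $D=K^{(k)}\cap G_m$, $D_i=D\cap V'_i$. For a simplex $c$ in $I_0$, the empty one included, we have $\overline{D_c}+B(0,\var)\subset V_c$. Fix $m$ so large that each $K_c$ lies in the open set
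$$
N_c=\{x\colon\Delta_m(x)\subset D_c,\ \kappa d_m(x)<\var\}.
$$

The $D_c$ are bounded and pseudoconvex, and the cover $\{D_i\}$ of $D$ has a partition of unity with bounded derivatives. H\"ormander's $L^2$ solution of $\bar\partial$ \cite[Theorem 4.4.2]{H} and the usual \v Cech--Dolbeault argument therefore show that its augmented complex of square integrable holomorphic cochains is exact. This is a complex of Hilbert spaces, so there are bounded operators $h$ with $h\delta+\delta h=1$. They have the form
$$
(h\phi)_c(y)=\sum_a\int_{D_a}h_{ca}(y,z)\phi_a(z)\,dz,
$$
with $y\mapsto h_{ca}(y,\cdot)\in L^2(D_a)$ holomorphic. By the Hahn--Banach theorem the homotopy identity persists for bounded $Z$-valued cochains. For a cochain $g$ of $\fV$ and $x\in N_c$ define
$$
(\tilde hg)_c(x)=\mu^m_x\Big(y\mapsto\sum_a\int_{D_a}h_{ca}(y,z)g_a(z+x-y)\,dz\Big).
$$
This is holomorphic on $N_c$ and involves finitely many components of $g$. For $x$ near a given point it uses only their values near compact sets. Hence $\tilde h$ preserves local boundedness of families, and $p'(g)=\sum_{a\in J}\tilde p_a((\tilde hg)_a)$ is a continuous seminorm on $C^{q+1}$.

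Apply the homotopy identity to $f(\cdot+v)$ at the point $y$, substitute $v=x-y$, and apply $\mu_x^m$. The result is
$$
f_a=(\tilde h\delta f+\delta\tilde hf)_a\quad\text{on }N_a.
$$
If $q=-1$, the last term is absent and (8.2) follows. If $q\ge0$, use Lemma 8.1 to approximate each $(\tilde hf)_b$, uniformly on a fixed neighborhood of $K_b$, by $e_b\in\cO^Z(V_b)$. Let the other components of $e$ be $0$. Then
$$
p(f-\delta e)\le p'(\delta f)+\sum_{a\in J}\tilde p_a\big((\delta(\tilde hf-e))_a\big),
$$
and the sum can be made arbitrarily small. This proves (8.2), and completes the proofs of Theorems 2.3 and 3.1.
\end{proof}

\section{Application: the Levi problem}

Gruman and Kiselman \cite{GK} solved the Levi problem in spaces with a Schauder basis, and Noverraz \cite{N} in separable spaces with the bounded approximation property. By Proposition 2.2 the next theorem extends their results to a class containing all separable UMD spaces.

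\begin{thm}
Every pseudoconvex open set $\Omega$ in an admissible Banach space $E$ is the domain of existence of a holomorphic function.
\end{thm}

\begin{proof}
Assume $\Omega\ne E,\emptyset$. Let $(z_k,w_k)$ run through a countable dense subset of $\Omega\times(E\setminus\Omega)$, taking each value infinitely often. Let $e_k$ be the first point outside $\Omega$ on the segment from $z_k$ to $w_k$. Choose distinct $x_k\in[z_k,e_k)$ with $\|x_k-e_k\|<1/k$. These points form a closed discrete subset of $\Omega$, hence a direct submanifold. The argument for (7.2) did not use connectedness, so there is an $f\in\cO^\bC(\Omega)$ with $f(x_k)=k$. Thus $f$ is unbounded on every $[z_k,e_k)$.

Suppose $V\not\subset\Omega$ is open and connected, and $\tilde f\in\cO^\bC(V)$ agrees with $f$ on a component $W$ of $V\cap\Omega$. Take a ball $B'\subset V$ centered at a point of $V\cap\partial W$. This point is not in $\Omega$, so for some $k$ we have $z_k\in B'\cap W$ and $w_k\in B'$. Then $[z_k,e_k)\subset W$, and $\tilde f$ is unbounded on the compact set $[z_k,e_k]\subset V$, a contradiction.
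\end{proof}

\end{document}
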